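\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\N{\mathbb N}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\uu{\mathbf{u}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{The smallest critical exponents\\ of episturmian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v r\'akov\'a and Pelantov\'a proved that the least critical exponent of a $d$-ary episturmian sequence is that of the $d$-bonacci sequence. They asked which other sequences reach this value, which values come next, and whether the values have a smallest accumulation point. We answer these questions for every $d$. For $d\geq3$, the minimum is reached by exactly $d+\lceil\log_2(d-1)\rceil$ standard sequences up to renaming of letters, and the next values are explicit rational numbers. The smallest accumulation point is $3+\frac{2}{\lambda-1}$, where $\lambda>1$ is a root of $x^d(x+1)-(2x-1)^{d-2}(4x^2-x-1)$. The same number is the second smallest asymptotic critical exponent. We also show that all sequences with critical exponent at most this number belong to finitely many explicit families.
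\end{abstract}

\section{Introduction}

Repetitions in an infinite sequence $\uu$ are usually measured by two numbers. If $v$ is a prefix of $u^\omega=uuu\cdots$ and $e=|v|/|u|$, we write $v=u^e$. The \emph{critical exponent} and the \emph{asymptotic critical exponent} of $\uu$ are
\begin{align*}
E(\uu)&=\sup\{e: u^e\text{ is a factor of }\uu,\ |u|\geq1\},\\
E^*(\uu)&=\lim_{n\to\infty}\sup\{e: u^e\text{ is a factor of }\uu,\ |u|\geq n\}.
\end{align*}
The infimum of $E$ over a class of sequences is the \emph{repetition threshold} of the class. Once it is known, one would like to describe the sequences at the threshold and just above it. Several results of this kind are available.
\begin{itemize}
\item Carpi and de Luca \cite{CaDeLu} showed that eight standard Sturmian sequences have critical exponent below $4$. It equals $2+\frac{1+\sqrt5}2$ for six of them and $\frac{11}3$ for the other two.
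\item For a Sturmian sequence with partial quotients $a_n$, one has $E^*=2+\limsup[a_n;a_{n-1},\dots,a_1]$, see \cite{Van}. Cassaigne \cite{Cas} determined the values of this expression up to their first accumulation point. The second value is $3+\sqrt2$.
\item For sequences rich in palindromes, structure theorems near the threshold are known over two \cite{CMR}, three \cite{CMP} and four letters \cite{DMP}.
\end{itemize}

This paper deals with episturmian sequences over $d\geq2$ letters. Denote by $\E_d$ and $\E_d^*$ the sets of finite values of $E$ and $E^*$ on this class. Extending the work \cite{DL} on regular Arnoux-Rauzy sequences, Dvo\v r\'akov\'a and Pelantov\'a \cite{DP} proved that
\begin{equation}\label{eq:DP}
\min\E_d=\min\E_d^*=\alpha_d:=2+\frac1{t-1},
\end{equation}
where $t$ is the positive root of $x^d-x^{d-1}-\dots-x-1$. Both minima are reached by the $d$-bonacci sequence. In the last section of \cite{DP}, they ask for an analogue of the theorem of Carpi and de Luca for $d\geq3$, for the next elements of $\E_d$, and for the smallest accumulation point of $\E_d$, if there is any. To our knowledge, these questions have remained open.

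Let $\lambda$ be the only root larger than $1$ of $x^d(x+1)-(2x-1)^{d-2}(4x^2-x-1)$, and put
$$\beta_d=3+\frac2{\lambda-1}.$$
For large $d$ we have $\alpha_d-3\sim2^{-d}$ and $\beta_d-3\sim2\cdot2^{-d}$. We will prove the following.
\begin{itemize}
\item The second smallest element of $\E_d^*$ is $\beta_d$. Thus the lower bound $\alpha_d$ improves to $\beta_d$, and no further, as soon as the directive sequence is not eventually that of the $d$-bonacci sequence up to renaming of letters (Theorem~\ref{thm:gap}).
\item The smallest accumulation point of $\E_d$ is also $\beta_d$. The sequences with $E\leq\beta_d$ belong to finitely many explicit families, from which all elements of $\E_d$ below $\beta_d$ can be listed in increasing order (Theorem~\ref{thm:acc}).
\item For $d\geq3$, exactly $2d$ standard sequences, up to renaming, have $E<3+\frac1{3\cdot2^{d-2}-2}$. Among them, $d+\lceil\log_2(d-1)\rceil$ have $E=\alpha_d$. The second smallest element of $\E_d$ is $3+\frac1{2^d-2^h-2}$, where $h=\lfloor\log_2(d-2)\rfloor$ (Theorem~\ref{thm:list} and Corollary~\ref{cor:list}).
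\end{itemize}
For $d=2$, the first item is contained in \cite{Cas,Van}. The proof of \eqref{eq:DP} bounds the global growth rate of bispecial factors. We look instead at their growth over $d-1$ consecutive steps, using a recurrence of Justin and Pirillo \cite{JP}. Fischler \cite{Fis} used this recurrence to study a different spectrum, given by the upper limit of the ratios of consecutive lengths.

After the preliminaries in Section 2, we express both exponents in Section 3 through the gaps between equal letters of the directive sequence. Section 4 treats the two families that produce $\alpha_d$ and $\beta_d$. Section 5 shows that fast growth of bispecial factors forces a rigid form of the directive sequence. The main theorems are deduced in Section 6. Two elementary estimates are left to the Appendix.

\section{Preliminaries}
\subsection{Basic notions}

We fix $d\geq2$ and the alphabet $\A=\{0,1,\dots,d-1\}$, and we mostly omit the index $d$ in $\alpha_d$ and $\beta_d$. \emph{Renaming} means applying a permutation of $\A$. A factor $w$ of $\uu$ is \emph{right special} if $wa$ is a factor for at least two letters $a$. \emph{Left special} factors are defined symmetrically, and \emph{bispecial} factors have both properties. If $i<j$ are consecutive occurrences of $w$ in $\uu=u_0u_1\cdots$, then $u_i\cdots u_{j-1}$ is a \emph{return word} to $w$. Vectors are indexed by $\A$, and $\vec1$ has all components equal to one.

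\subsection{Critical exponent}

Periodic sequences have $E=E^*=\infty$. For aperiodic ones we use the following formula.

\begin{theorem}[\cite{DDP}]\label{thm:DDP}
Let $b_0,b_1,\dots$ be the bispecial factors, ordered by length, of a uniformly recurrent aperiodic sequence $\uu$, and let $r_n$ be a shortest return word to $b_n$. Then $E(\uu)=1+\sup|b_n|/|r_n|$ and $E^*(\uu)=1+\limsup|b_n|/|r_n|$.
\end{theorem}

\subsection{Episturmian sequences}

A sequence is \emph{episturmian} if its set of factors is closed under reversal and contains at most one right special word of each length. It is \emph{standard} if, in addition, its left special factors are prefixes. For $a\in\A$, let $\varphi_a$ be the morphism with $a\mapsto a$ and $b\mapsto ab$ for $b\neq a$. Its incidence matrix $M_a$ acts on a column vector by replacing the $a$-th component by the sum of all components.

We need the following facts from \cite{DJP,JP,JV}. An episturmian sequence is uniformly recurrent and has the same factors as exactly one standard sequence. Standard sequences correspond bijectively to \emph{directive sequences} $\Delta=x_1x_2\cdots$ over $\A$, through $\uu=\lim\varphi_{x_1}\cdots\varphi_{x_n}(x_{n+1})$. We may therefore write $E(\Delta)$ and $E^*(\Delta)$. The sequence $\uu$ is periodic if $\Delta$ is eventually constant, and aperiodic otherwise. It is \emph{Arnoux-Rauzy} (AR) if each letter occurs in $\Delta$ infinitely often. In the aperiodic case:
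\begin{itemize}
\item the bispecial factors are $b_0=\varepsilon$ and $b_n=\varphi_{x_1}\cdots\varphi_{x_{n-1}}(x_n)\,b_{n-1}$;
\item the return words to $b_n$ are the words $\varphi_{x_1}\cdots\varphi_{x_n}(a)$, where $a$ runs through the letters occurring in $x_{n+1}x_{n+2}\cdots$.
\end{itemize}

We will also use a spectral property of the matrices $M_a$. It is stated in \cite{AD} for their transposes.

\begin{theorem}[{\cite[Theorem 1]{AD}}]\label{thm:AD}
A product of the matrices $M_0,\dots,M_{d-1}$ in which each of them appears is primitive. All its eigenvalues except the simple dominant one have modulus smaller than $1$.
\end{theorem}

\section{Critical exponent and gaps of the directive sequence}

Let $\Delta=x_1x_2\cdots$ be a directive sequence that is not eventually constant. If the letter $x_n$ occurs before position $n$, let $p(n)$ be its last earlier position and call $g_n=n-p(n)$ the \emph{gap} at $n$. Otherwise, put $p(n)=0$ and $g_n=\infty$. Further, put
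$$\ell_n=|b_n|,\qquad \ell_{-1}=-1,\qquad s_n=(d-1)\ell_n+d.$$
The numbers $s_n$ are those used in \cite{DP}. They are positive and increasing. The second item of the next lemma is the recurrence from \cite{JP}.

\begin{lemma}\label{lem:rec}
Let $\vec c_n=M_{x_n}\cdots M_{x_1}\vec1$.
\begin{enumerate}
\item We have $s_n=\vec1^{\,T}\vec c_n$. The $a$-th component of $\vec c_n$ is $s_{p-1}$, where $p$ is the last position of $a$ in $x_1\cdots x_n$, or $p=0$ if there is none.
\item For $n\geq1$, we have $s_n=2s_{n-1}-s_{p(n)-1}$ and $\ell_n=2\ell_{n-1}-\ell_{p(n)-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_n(a)=|\varphi_{x_1}\cdots\varphi_{x_n}(a)|$. Then
\begin{equation}\label{eq:y}
y_n(x_n)=y_{n-1}(x_n)=\ell_n-\ell_{n-1},\qquad y_n(a)=y_{n-1}(a)+\ell_n-\ell_{n-1}\ \text{ for }a\neq x_n.
\end{equation}
By induction, $\sum_ay_n(a)=s_n$. Hence the numbers $c_n(a)=s_n-(d-1)y_n(a)$ also have the sum $s_n$. They satisfy $c_0(a)=1=s_{-1}$, $c_n(x_n)=s_{n-1}$, and $c_n(a)=c_{n-1}(a)$ for $a\neq x_n$. So they are the components of $\vec c_n$, and Item 1 follows. Comparing the sums at $n-1$ and $n$ gives Item 2.
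\end{proof}

In particular,
\begin{equation}\label{eq:double}
s_m\leq2^{m-j}s_j\quad\text{for }0\leq j\leq m,\qquad\text{and}\qquad s_n\leq(2-2^{-g_n})s_{n-1}.
\end{equation}
For $n\geq2$, define
$$q_n=\frac{\ell_{p(n)-1}}{\ell_{n-1}}<1,\qquad\text{so that}\qquad \ell_n=(2-q_n)\,\ell_{n-1}.$$
If $p(n)\leq1$, then $q_n\leq0$. If $p(n)\geq2$, then
\begin{equation}\label{eq:prod}
q_n=\prod_{m=p(n)}^{n-1}\frac1{2-q_m}.
\end{equation}
Finally, let $F(q)=2+\frac1{1-q}$ and $F(1)=\infty$. This function is increasing, and $F(1/K)=3+\frac1{K-1}$.

\begin{proposition}\label{pro:formula}
We have $E^*(\Delta)=F(\limsup q_n)$. If $\Delta$ directs an AR sequence, then also $E(\Delta)=F(\sup q_n)$.
\end{proposition}
\begin{proof}
Suppose that $n\geq1$ and that $x_n$ occurs in $\Delta$ after position $n$. This holds for all large $n$, and for all $n\geq1$ in the AR case. By \eqref{eq:y}, the shortest return word to $b_n$ has length $\ell_n-\ell_{n-1}$. Thus $1+|b_n|/|r_n|$ equals $F(q_n)>2$ for $n\geq2$, and it is at most $2$ for $n\leq1$. Apply Theorem~\ref{thm:DDP}.
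\end{proof}

Since $t^{d+1}-2t^d+1=0$, we have $t^{-d}=2-t$ and $\alpha=F(t^{-d})$. The function $x(2-x)^d$ is strictly log-concave on $(0,1]$ and equals $1$ at $x=t^{-d}$ and at $x=1$. Hence, for $0<x<1$,
\begin{equation}\label{eq:sign}
x(2-x)^d>1\iff x>t^{-d}.
\end{equation}
This shows that only the gaps smaller than $d$ can push $E$ above $\alpha$.

\begin{lemma}\label{lem:long}
If $\Delta$ directs an AR sequence, then
$$E(\Delta)=\sup\bigl(\{\alpha\}\cup\{F(q_n):g_n<d\}\bigr).$$
\end{lemma}
\begin{proof}
Write the right-hand side as $F(\rho)$, where $t^{-d}\leq\rho\leq1$. By \eqref{eq:DP} and Proposition~\ref{pro:formula}, it suffices to show that $q_n\leq\rho$ for all $n\geq2$. This is clear if $g_n<d$ or $p(n)\leq1$. Otherwise, induction together with \eqref{eq:prod} and \eqref{eq:sign} gives $q_n\leq(2-\rho)^{-g_n}\leq(2-\rho)^{-d}\leq\rho$.
\end{proof}

\section{Critical exponent of two families of AR sequences}

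Consider the two blocks
$$P=0\,1\,2\cdots(d-1)\qquad\text{and}\qquad Q=1\,0\,2\cdots(d-1).$$
The $d$-bonacci sequence is directed by $P^\omega$. Put $\Delta_\infty=(PQ)^\omega$. For $j\in\N=\{0,1,\dots\}$, let $\Delta_j$ agree with $\Delta_\infty$ in the first $j+1$ blocks and then repeat the last of these blocks forever. Thus $\Delta_0=P^\omega$, $\Delta_1=PQ^\omega$, $\Delta_2=PQP^\omega$, and so on. In a block that differs from the preceding one, the gaps are $d-1,d+1,d,\dots,d$. In a block equal to the preceding one, all gaps are $d$.

To handle $\lambda$, we use the function
$$H(y)=\frac{y\,(2-y)^{d-2}(4-y-y^2)}{1+y}.$$
It is strictly log-concave on $(0,1]$, with $H(0)=0$, $H(\frac12)>1$ and $H(1)=1$. So the equation $H(y)=1$ has exactly one solution in $(0,1)$, and by definition this solution is $1/\lambda$. Moreover, for $z>1$,
\begin{equation}\label{eq:lambda}
z<\lambda\iff(2-z^{-1})^{d-2}(4-z^{-1}-z^{-2})>z+1.
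\end{equation}
Put $\kappa=\frac2{\lambda+1}$, so that $\beta=F(\kappa)$.

\begin{lemma}\label{lem:P}
For every finite word $v$, we have $E^*(vP^\omega)=\alpha$.
\end{lemma}
\begin{proof}
By Item 1 of Lemma~\ref{lem:rec}, $s_n=s_{n-1}+\dots+s_{n-d}$ for large $n$. As $s_n>0$, the Perron--Frobenius theorem gives $s_n/s_{n-1}\to t$. Hence $q_n\to2-t$.
\end{proof}

\begin{proposition}\label{pro:PQ}
Let $\Delta=v\Delta_\infty$ and $N=|v|$. For $n>N$, put
$$q_n^*=\begin{cases}
\kappa&\text{if }n\equiv N+1\pmod d,\\
(\lambda+1)/(2\lambda^2)&\text{if }n\equiv N+2\pmod d,\\
1/\lambda&\text{otherwise.}
\end{cases}$$
\begin{enumerate}
\item We have $q_n^*\leq\kappa$ and $q_n-q_n^*\to0$. In particular, $E^*(\Delta)=\beta$.
\item The inequality $q_n<q_n^*$ holds for all large $n$.
\item If it holds for $d+1$ consecutive indices $n>N$, then it holds for all larger ones. If $v$ is empty, then it holds for all $n\geq2$.
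\end{enumerate}
\end{proposition}
\begin{proof}
Let $A=M_{d-1}\cdots M_1M_0$, which is a positive matrix, and let $S$ be the permutation matrix exchanging $0$ and $1$. The blocks $P$ and $Q$ act on $\vec c_n$ by $A$ and $SAS$. Therefore $\vec c_{N+jd}=S^j(SA)^j\vec c_N$, and
$$s_{N+jd+i}=\vec1^{\,T}M_{i-1}\cdots M_0\,(SA)^j\,\vec c_N\qquad\text{for }0\leq i<d.$$
Theorem~\ref{thm:AD} applies to $(SA)^2=(SAS)A$. So if $z>1$ is the dominant eigenvalue of $SA$, then
$$s_n=\sigma_n+o(1),\qquad\text{where }\sigma_n>0\text{ and }\sigma_{n+d}=z\sigma_n.$$

For $n>N+d$, put $\bar q_n=\sigma_{p(n)-1}/\sigma_{n-1}$. This sequence has period $d$, and $q_n-\bar q_n\to0$. Consequently, $\sigma_n/\sigma_{n-1}=2-\bar q_n$. Write $y=1/z$. If $g_n=d$, then $\bar q_n=y$. If $g_n=d-1$, then $\bar q_n=y(2-\bar q_n)$ and $\bar q_{n+1}=y/(2-\bar q_n)$, that is,
$$\bar q_n=\frac{2y}{1+y},\qquad \bar q_{n+1}=\frac{y(1+y)}2.$$
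The product of the ratios $2-\bar q_n$ over one period is $z$, which means that $H(y)=1$. Thus $z=\lambda$ and $\bar q_n=q_n^*$. This proves Item 1.

Since $q_n=(s_{p(n)-1}-d)/(s_{n-1}-d)$, the difference $q_n-q_n^*$ has the sign of
$$s_{p(n)-1}-d-q_n^*(s_{n-1}-d)=-d(1-q_n^*)+o(1).$$
This proves Item 2.

For $n>N+d$, the numbers $q_n^*$ satisfy \eqref{eq:prod}, where the product has at most $d+1$ factors and is increasing in each variable. So Item 3 follows by induction. For empty $v$, the induction starts from the indices with $p(n)\leq1$, for which $q_n\leq0<q_n^*$.
\end{proof}

\section{Directive sequences with fast growing bispecial factors}

If $g_n=d-1$, a small value of $q_n$ requires fast growth of the lengths during the $d-1$ preceding steps. We will show that the growth can exceed the constant
$$\Gamma=\begin{cases}5/3&\text{if }d=2,\\ 52/15&\text{if }d=3,\\ 2^{d-1}-\frac{d-1}4&\text{if }d\geq4\end{cases}$$
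only in a very special situation. We begin with a combinatorial observation.

\begin{lemma}\label{lem:gaps}
Let $N\geq2$ and assume that $g_j\geq d-1$ for all $j\geq N$. Call a position $j\geq N$ \emph{short} if $g_j=d-1$, and \emph{long} otherwise.
\begin{enumerate}
\item If $j\geq N+d-2$ is long, then $x_{j-d+1},\dots,x_j$ are all the $d$ letters.
\item If $n\geq N+d$ and both $n-1$ and $n$ are long, then $g_n=d$.
\item If $n\geq N+d$, $n-1$ is short, and $n-2$ and $n$ are long, then $g_n=d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two equal letters among $x_{j-d+1},\dots,x_j$ would give either a gap smaller than $d-1$ or $g_j=d-1$. This proves Item 1, and Item 2 follows by taking $j=n-1$. In Item 3, taking $j=n-2$ gives $x_n\in\{x_{n-d-1},x_{n-d}\}$. Since $x_{n-d}=x_{n-1}\neq x_n$, we get $g_n=d+1$.
\end{proof}

\begin{proposition}\label{pro:key}
Let $L\geq1$ and assume that
\begin{equation}\label{eq:fast}
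s_{n-1}>\Gamma\,s_{p(n)-1}\qquad\text{whenever }p(n)>L.
\end{equation}
Then, after renaming, $\Delta=v\Delta_j$ for some $j\in\N\cup\{\infty\}$ and some word $v$ with $|v|\leq L+4d$.
\end{proposition}
\begin{proof}
If $n\geq L+d$ and $g_n\leq d-2$, then \eqref{eq:double} gives $s_{n-1}\leq2^{d-2}s_{p(n)-1}$, contrary to \eqref{eq:fast}. So Lemma~\ref{lem:gaps} applies with $N=L+d$.

Put $k=d-1$. Consider a short position $n=m+d\geq L+3d$ and the window $W=\{m+1,\dots,m+k\}$. We have $p(n)-1=m$, so \eqref{eq:fast} reads $s_{m+k}>\Gamma s_m$. Iterating Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:iter}
s_{m+k}=2^ks_m-\sum_{i=1}^k2^{k-i}s_{p(m+i)-1}.
\end{equation}
Assign to each position $j$ the weight $w_j=2^{d-g_j}$, which is zero if $g_j=\infty$. If $g_{m+i}$ is finite, then $p(m+i)-1<m$, and \eqref{eq:double} shows that the $i$-th term of the sum is at least $\frac14w_{m+i}s_m$. Hence
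\begin{equation}\label{eq:weights}
s_{m+k}\leq\Bigl(2^k-\frac14\sum_{j\in W}w_j\Bigr)s_m.
\end{equation}
For $d\geq4$, the total weight of $W$ is therefore smaller than $k$.

Call a long position \emph{light} if the preceding position is short. Short positions have weight $2$. By Lemma~\ref{lem:gaps}, the long positions of $W$ that are not light have weight $1$.

\medskip
\noindent\emph{Step 1: the position $m+1$ is light.} Suppose it is not. We derive $s_{m+k}\leq\Gamma s_m$, which is a contradiction.
\begin{itemize}
\item Let $d\geq4$. Each light position of $W$ has its short predecessor in $W$, and such a pair has weight at least $2$. Every other position has weight at least $1$. So $W$ has weight at least $k$, and \eqref{eq:weights} applies.
\item Let $d=3$. If $m+1$ is short, the sum in \eqref{eq:iter} contains the term $2s_{m-2}$. If $m$ and $m+1$ are long, then $g_{m+1}=3$ and $g_{m+2}\leq3$, so the sum is at least $2s_{m-3}+s_{m-2}\geq2s_{m-2}$. Moreover, one of the gaps $g_{m-1},g_m$ is at most $3$, whence $s_m\leq\frac{15}4s_{m-2}$ by \eqref{eq:double}. Thus $s_{m+2}\leq(4-\frac8{15})s_m$.
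\item Let $d=2$. Then $g_{m+1}\leq2$, so $s_{m+1}\leq2s_m-s_{m-2}$. Item 1 of Lemma~\ref{lem:rec} gives $s_m\leq s_{m-1}+s_{m-2}\leq3s_{m-2}$. Thus $s_{m+1}\leq\frac53s_m$.
\end{itemize}

\noindent\emph{Step 2: no two consecutive positions from $L+3d$ on are short.} If $n-1$ and $n$ were short, then by Step 1 the position $n-d$ would be both long and short.

\medskip
\noindent\emph{Step 3: if $n>L+4d$ is short, then $n-d$ is short and all positions between them are long.} By Steps 1 and 2, the position $m=n-d$ is short, while $m+1$ and $n-1$ are long. This settles $d\leq3$. Let $d\geq4$. Since $m-1\geq L+3d$, Step 2 and Item 3 of Lemma~\ref{lem:gaps} show that each light position of $W$ has weight exactly $\frac12$. If $W$ contained $r\geq1$ short positions, it would contain at most $r+1$ light ones. Its weight would then be at least $k+r-\frac{r+1}2\geq k$, which is impossible.

\medskip
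We can now read off $\Delta$. If all positions larger than $L+4d$ are long, then by Lemma~\ref{lem:gaps} the tail $x_{L+3d+2}x_{L+3d+3}\cdots$ is $P^\omega$ after renaming. Otherwise, let $n_1$ be the first short position larger than $L+4d$. By Step 3, we have $n_1-d\leq L+4d$, and the short positions from $n_1$ on form a finite or infinite progression $n_1,n_1+d,\dots$. By Lemma~\ref{lem:gaps}, we may rename the letters so that $x_{n_1-d}\cdots x_{n_1-1}=P$. The same lemma shows that each subsequent block of length $d$ has gaps $d-1,d+1,d,\dots,d$ if it starts at a short position, and $d,\dots,d$ if it does not. Hence the tail starting at $n_1-d$ is some $\Delta_j$.
\end{proof}

The next lemma converts \eqref{eq:fast} into a condition on $q_n$.

\begin{lemma}\label{lem:transfer}
If $\ell_L\geq2^{d+7}$ and $q_n<1/(\Gamma+2^{-7})$ for all $n>L$, then \eqref{eq:fast} holds.
\end{lemma}
\begin{proof}
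Suppose that $m=p(n)-1\geq L$ and $s_{n-1}\leq\Gamma s_m$. Then
$$\frac1{q_n}=\frac{s_{n-1}-d}{s_m-d}\leq\Gamma+\frac{(\Gamma-1)\,d}{(d-1)\,\ell_m}\leq\Gamma+\frac{2^d}{\ell_m}\leq\Gamma+2^{-7},$$
a contradiction.
\end{proof}

\section{Smallest critical exponents of $d$-ary episturmian sequences}

Put $\gamma=F\bigl(1/(\Gamma+2^{-7})\bigr)$. In the Appendix we verify that
\begin{equation}\label{eq:est}
2^d-\frac{d+1}2<t^d<2^d-\frac d2\qquad\text{and}\qquad\Gamma+2^{-7}<\frac1\kappa<2^{d-1}.
\end{equation}
In particular, $\alpha<\beta<\gamma$. We start with the asymptotic critical exponent.

\begin{theorem}\label{thm:gap}
Let $d\geq2$ and let $\Delta$ be a directive sequence. If $E^*(\Delta)<\gamma$, then, after renaming, one of the following holds for some finite word $v$:
\begin{enumerate}
\item $\Delta=vP^\omega$ and $E^*(\Delta)=\alpha$;
\item $\Delta=v(PQ)^\omega$ and $E^*(\Delta)=\beta$.
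\end{enumerate}
Consequently, $\alpha$ and $\beta$ are the two smallest elements of $\E_d^*$, and both are isolated.
\end{theorem}
\begin{proof}
Since $E^*(\Delta)$ is finite, $\Delta$ is not eventually constant. By Proposition~\ref{pro:formula}, the assumptions of Lemma~\ref{lem:transfer} hold for large $L$. So Proposition~\ref{pro:key} gives $\Delta=v\Delta_j$ after renaming. For finite $j$, this sequence ends in $P^\omega$ or $Q^\omega$, and these two tails differ by a renaming. The values of $E^*$ are given by Lemma~\ref{lem:P} and Proposition~\ref{pro:PQ}.
\end{proof}

The next theorem describes $\E_d$ up to its first accumulation point and slightly beyond.

\begin{theorem}\label{thm:acc}
Let $d\geq2$.
\begin{enumerate}
\item If $E(\Delta)<\gamma$, then, after renaming, $\Delta=v\Delta_j$ with $|v|\leq14d$ and $j\in\N\cup\{\infty\}$.
\item The smallest accumulation point of $\E_d$ is $\beta$, and $\beta=E\bigl((PQ)^\omega\bigr)\in\E_d$. The elements of $\E_d$ between $\alpha$ and $\beta$ are rational and form an increasing sequence with limit $\beta$. The set $\E_d\cap(\beta,\gamma)$ is finite.
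\item There is an algorithm that, given $d$, lists the elements of $\E_d$ below $\beta$ in increasing order, together with all directive sequences reaching them.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E(\Delta)<\gamma$. By Theorem~\ref{thm:gap}, $\Delta$ directs an AR sequence. Hence $q_n<1/(\Gamma+2^{-7})<\frac35$ for all $n\geq2$, and
$$\ell_{10d}\geq(7/5)^{10d-1}\geq2^{d+7}.$$
Item 1 follows from Lemma~\ref{lem:transfer} and Proposition~\ref{pro:key} with $L=10d$.

Now fix a word $v$, and let the numbers $q_n$ refer to $v\Delta_\infty$. For finite $j$, the sequence $v\Delta_j$ agrees with $v\Delta_\infty$ in the first $|v|+(j+1)d$ letters, and all its later gaps equal $d$. By Lemma~\ref{lem:long} and Proposition~\ref{pro:formula},
\begin{equation}\label{eq:family}
E(v\Delta_j)=\max\bigl(\{\alpha\}\cup\{F(q_n):2\leq n\leq|v|+(j+1)d\}\bigr).
\end{equation}
These values are rational or equal to $\alpha$. They are non-decreasing in $j$ and tend to $E(v\Delta_\infty)$. By Proposition~\ref{pro:PQ}, $\limsup q_n=\kappa$ and $q_n<\kappa$ for large $n$. So there are two possibilities.
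\begin{itemize}
\item[(a)] Some $q_n$ is at least $\kappa$. Then $\sup q_n$ is attained, and $E(v\Delta_j)$ is eventually constant and at least $\beta$.
\item[(b)] All $q_n$ are smaller than $\kappa$. Then $E(v\Delta_j)<\beta$ for finite $j$, and these values tend to $\beta=E(v\Delta_\infty)$.
\end{itemize}
By Item 3 of Proposition~\ref{pro:PQ}, the empty word is of type (b). Only finitely many words $v$ occur in Item 1, so Item 2 follows.

For Item 3, take each $v$ with $|v|\leq14d$ and compute $q_2,q_3,\dots$ until $q_n<q_n^*$ holds for $d+1$ consecutive indices $n>|v|$. This involves only comparisons of algebraic numbers. By Proposition~\ref{pro:PQ}, the computation stops, and all later $q_n$ are smaller than $\kappa$. We then know the type of $v$. It remains to merge the finitely many monotone sequences \eqref{eq:family}, keeping their terms below $\beta$.
\end{proof}

\begin{example}
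For $d=3$, the number $\lambda$ is the largest root of $x^3-6x^2+1$, and $\beta\doteq3.40226$. For $\Delta_\infty=(012\,102)^\omega$, the lengths $\ell_1,\ell_2,\dots$ are
$$1,\ 3,\ 7,\ 13,\ 26,\ 49,\ 85,\ 163,\ 300,\ 515,\ 981,\ 1799,\ \dots$$
Thus $q_4=\frac17$, $q_7=\frac{13}{49}$, $q_{10}=\frac{85}{300}$ and $q_{13}=\frac{515}{1799}$. This gives $E(\Delta_1)=\alpha$, $E(\Delta_2)\doteq3.36111$, $E(\Delta_3)\doteq3.39535$ and $E(\Delta_4)\doteq3.40109$.
\end{example}

The first elements of $\E_d$ have a closed form. For $d=2$, the bound in the next theorem would be $4$, as in the theorem of Carpi and de Luca.

\begin{theorem}\label{thm:list}
Let $d\geq3$. Up to renaming, exactly $2d$ directive sequences satisfy
$$E(\Delta)<3+\frac1{3\cdot2^{d-2}-2}.$$
They are the following ones, where the symbols in front of $P^\omega$ are letters:
$$\begin{array}{l|l}
\Delta&E(\Delta)\\ \hline
a\,P^\omega,\quad a\in\A&\alpha\\[2pt]
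(d-1)(d-2)\,P^\omega&\alpha\\[2pt]
(d-3-i)(d-2)\,P^\omega,\quad0\leq i\leq d-3&\max\bigl\{\alpha,\ 3+\frac1{2^d-2^i-2}\bigr\}\\[4pt]
(d-1)(d-1)(d-2)\,P^\omega&3+\frac2{3\cdot2^{d-1}-3}
\end{array}$$
The bound itself is the critical exponent of $(d-2)(d-2)P^\omega$.
\end{theorem}
\begin{proof}
Put $K=3\cdot2^{d-2}-1$, so that the bound is $F(1/K)$. Assume that $E(\Delta)<F(1/K)$. As $K>2^{d-1}$, this is smaller than $\beta$. So $\Delta$ directs an AR sequence by Theorem~\ref{thm:gap}, and $q_n<1/K$ for all $n\geq2$.

Consider a position $n$ with $p(n)\geq2$ and $g=g_n<d$. By Lemma~\ref{lem:rec}, $\ell_j+1\leq2(\ell_{j-1}+1)$ for all $j\geq1$. Hence
$$K<\frac1{q_n}\leq2^g+\frac{2^g-1}{\ell_{p(n)-1}}.$$
If $g\leq d-2$, the right-hand side is at most $2^{d-1}-1<K$. If $g=d-1$ and $\ell_{p(n)-1}\geq3$, it is at most $(2^{d+1}-1)/3\leq K$. Therefore $g=d-1$ and $\ell_{p(n)-1}\leq2$. This means that $n=d+1$, or that $n=d+2$ and $x_1=x_2$.

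In particular, any $d-1$ consecutive letters of $x_2x_3\cdots$ are distinct. If moreover $g_n\geq d$ for all $n\geq n_0$, where $n_0\geq d+1$, then the tail starting at $n_0-d+1$ is $P^\omega$ after renaming. If $x_1=x_2$, then $\ell_d=K$, so $g_{d+1}=d-1$ would give $q_{d+1}=1/K$, which is excluded. Three cases remain. In each of them we compute $E$ by Lemma~\ref{lem:long}, where the positions with $p(n)=1$ contribute only $F(0)=3$.
\begin{itemize}
\item All gaps from position $d+1$ on are at least $d$. Then $\Delta=aP^\omega$ and $E(\Delta)=\alpha$.
\item We have $g_{d+1}=d-1$, and all later gaps are at least $d$. Then $\Delta=a(d-2)P^\omega$ and $E(\Delta)=\max\{\alpha,F(1/\ell_d)\}$. Lemma~\ref{lem:rec} gives
$$\ell_d=\begin{cases}2^d-1&\text{if }a=d-1,\\ K&\text{if }a=d-2,\\ 2^d-2^i-1&\text{if }a=d-3-i.\end{cases}$$
The letter $a=d-2$ is the excluded one, and it produces the bound.
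\item We have $x_1=x_2$, $g_{d+2}=d-1$, and all other gaps from position $d+1$ on are at least $d$. Then $\Delta=(d-1)(d-1)(d-2)P^\omega$. Here $\ell_2=2$ and $\ell_{d+1}=3\cdot2^{d-1}-1$, so $E(\Delta)=\max\{\alpha,F(1/(K+\frac12))\}$.
\end{itemize}
By \eqref{eq:est}, $K+\frac12<t^d<2^d-1$. This gives the values in the table, and all of them are smaller than $F(1/K)$. Finally, the listed sequences have pairwise different sequences of gaps, so no two of them differ by a renaming.
\end{proof}

\begin{corollary}\label{cor:list}
Let $d\geq3$ and $h=\lfloor\log_2(d-2)\rfloor$. The repetition threshold $\alpha$ is reached by exactly $(d+h+1)\,d!=(d+\lceil\log_2(d-1)\rceil)\,d!$ standard episturmian sequences. The next elements of $\E_d$, in increasing order, are
$$3+\frac1{2^d-2^i-2}\quad(i=h,\dots,d-3),\qquad3+\frac2{3\cdot2^{d-1}-3},\qquad3+\frac1{3\cdot2^{d-2}-2}.$$
\end{corollary}
\begin{proof}
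The third row of the table gives $\alpha$ if and only if $2^{i+1}+2\leq2(2^d-t^d)$. By \eqref{eq:est}, the right-hand side lies strictly between $d$ and $d+1$. So the condition is $2^{i+1}\leq d-2$, that is, $i<h$. Note that $h\leq d-3$. Each listed sequence contains all the letters and therefore has $d!$ renamings.
\end{proof}

The values for small alphabets are shown below. The first and third entries for $d=2$ are from \cite{CaDeLu}.
$$\begin{array}{l|c|c|c|c|c}
d&2&3&4&5&6\\ \hline
\text{minimizers up to renaming}&3&4&6&7&9\\
\alpha_d&3.6180&3.1915&3.0781&3.0353&3.0167\\
\text{second element of }\E_d&11/3&16/5&37/12&85/28&175/58\\
\beta_d&4.4142&3.4023&3.1594&3.0712&3.0335
\end{array}$$

\section{Comments}

Beyond Corollary~\ref{cor:list}, the elements of $\E_d$ below $\beta$ are given by \eqref{eq:family} and by an algorithm, not by a single closed formula. The number of sequences involved grows exponentially with $d$, as the following construction shows. Let $r=\lfloor d-\log_2d\rfloor$. Start with $P$, choose freely between the gap $d-1$ and a gap at least $d$ at each of the next $r$ positions, and use only gaps at least $d$ afterwards. If $g_{m+d}=d-1$, then $\ell_m=2^m-1$, and Lemma~\ref{lem:rec} gives
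$$\ell_{m+d-1}\geq2^{m+d-1}-1-(m-1)2^{m-1}\geq2^{d-1}\ell_m.$$
By Lemma~\ref{lem:long} and \eqref{eq:est}, all these $2^r>2^{d-1}/d$ sequences have $E<\beta$.

We did not try to optimize the constants $14d$ and $\gamma$. In particular, we have not determined the third element of $\E_d^*$ for $d\geq3$. Finding it, and finding the smallest accumulation point of $\E_d^*$ as Cassaigne \cite{Cas} did for $d=2$, remain open problems.

\section{Appendix}

\begin{lemma}
The inequalities \eqref{eq:est} hold for every $d\geq2$.
\end{lemma}
\begin{proof}
Since $2-t=t^{-d}$, we have
$$2^d-t^d=t^{-d}\sum_{i=0}^{d-1}2^it^{d-1-i}>\frac dt>\frac d2.$$
The lower bound on $t^d$ is clear for $d=2$. For $d\geq3$, put $z=2^d-\frac{d+1}2$. Bernoulli's inequality and $(d+1)^2\leq2^{d+1}$ give
$$(2-z^{-1})^d>2^d-\frac{d\,2^{d-1}}z\geq z.$$
By \eqref{eq:sign}, $z<t^d$.

The equation $H(1/\lambda)=1$ gives $\lambda+1<2^d$, that is, $1/\kappa<2^{d-1}$. It remains to prove that $\lambda>2\Gamma-1+2^{-6}$.
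\begin{itemize}
\item For $d=2$, we have $\lambda=1+\sqrt2>2.35$, which suffices.
\item For $d=3$, it suffices to check \eqref{eq:lambda} at $z=5.95$. The left-hand side of the inequality exceeds $6.96$.
\item For $d=4$, it suffices to check \eqref{eq:lambda} at $z=13.52$. The left-hand side exceeds $14.54$.
\end{itemize}
Let $d\geq5$, $k=d-1$, $z=2\Gamma-1+2^{-6}=2^d-\frac k2-\frac{63}{64}$ and $y=1/z$. Then $z>2^d-\frac{d+1}2\geq\frac{16}{15}d^2$ and $2^dy<1+(\frac k2+1)y$. Hence
$$2^dy\,(2k-1+y)<2k-1+y+2k\Bigl(\frac k2+1\Bigr)y=2k-1+d^2y<2k-\frac1{16}.$$
Using $\prod(1-a_i)\geq1-\sum a_i$ for $a_i\in[0,1]$, we obtain
$$(2-y)^{d-2}(4-y-y^2)\geq2^d-\frac{2^dy\,(2k-1+y)}4>2^d-\frac k2+\frac1{64}=z+1.$$
By \eqref{eq:lambda}, $z<\lambda$.
\end{proof}

\end{document}
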